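\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\nnpar}[1]{\vskip 10pt \noindent {\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\oS}{{\overline S}}
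\newcommand{\eps}{\varepsilon}

\begin{document}
\setcounter{tocdepth}{1}

\title{A Riemann--Roch theorem for the b-divisor of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant metric extends the line bundle of Jacobi forms to a b-divisor. The degree of this b-divisor is known to give the leading term in the dimension of the space of Jacobi forms.

We show that the b-divisor satisfies a Riemann--Roch theorem. On the universal abelian variety of relative dimension $g\ge2$, the Chern--Weil integral of the Chern character times the Todd form gives the first $g+1$ terms of the dimension, and we find the exact order of the error. It follows that the Hilbert series of the ring of Siegel--Jacobi forms has a natural boundary.

We also prove a Riemann--Roch theorem for Jacobi forms over an arbitrary smooth quasi-projective base, and a two-term Riemann--Roch theorem for every nef toroidal b-divisor.
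\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Mum}, Mumford showed that Chern--Weil theory applies to the invariant metrics on a locally symmetric variety. He deduced that the dimension of the space of cusp forms is given by a Riemann--Roch integral, up to a polynomial in the weight whose degree is at most the dimension of the Baily--Borel boundary.

Burgos Gil, Kramer and K\"uhn \cite{BKK} found that, on the universal elliptic curve, the invariant metric extends the line bundle of Jacobi forms to a b-divisor rather than to a line bundle. They proved a Chern--Weil formula and a Hilbert--Samuel formula for its self-intersection, and asked whether there is a Riemann--Roch or Hilbert--Samuel theorem for b-divisors behind the latter.

The Hilbert--Samuel part of this question has been answered. Botero and Burgos Gil \cite{BB} treated toroidal b-divisors, and Yuan and Zhang \cite{YZ} treated adelic line bundles. Botero, Burgos Gil, Holmes and de Jong \cite{BBHJ1,BBHJ2} extended both formulas of \cite{BKK} to the universal abelian variety $A$ of any relative dimension $g$. If $n=\dim A$ and $\LL_{k,m}$ is the b-divisor of Jacobi forms of weight $k$ and index $m$, they prove
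\[
\limsup_{\ell\to\infty}\frac{\dim J_{\ell k,\ell m}}{\ell^n/n!}=\LL_{k,m}^n=\int_A c_1(L_{k,m},\|\cdot\|)^n,
\]
which recovers a formula of Tai \cite{Tai}. They also prove that $\bigoplus_\ell J_{\ell k,\ell m}$ is not finitely generated. These formulas concern the leading term only.

In this paper we address the Riemann--Roch part. For $g\ge 2$ and level $N\ge3$ we prove (Theorem \ref{thm:siegel}) that
\begin{equation}\label{eq:intro}
\dim J_{\ell k,\ell m}=\int_A\ch(L_{k,m}^{\otimes\ell},\|\cdot\|)\wedge\td(A)+O(\ell^{\,n-g-1/2}),
\end{equation}
and that $O$ cannot be replaced by $o$. The coefficients of the integral are intersection numbers of $\LL_{k,m}$ (Proposition \ref{prop:CW}). The first term that the b-divisor misses is an explicit sum of Dirichlet $L$-values. As a consequence, the Hilbert series of $\bigoplus_\ell J_{\ell k,\ell m}$ cannot be continued across any point of the unit circle (Corollary \ref{cor:hilbert}).

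We deduce \eqref{eq:intro} from a theorem on principally polarized abelian schemes over any smooth quasi-projective base, which is uniform in the weight and the index (Theorem \ref{thm:main}). In that generality the Todd class has to be corrected by a class that records the linear relations among the local monodromies. On Kuga varieties there is no correction.

We also determine the second term of the Hilbert function of every nef and big toroidal b-divisor (Theorem \ref{thm:toroidal}). Besides the logarithmic canonical class, it involves the atoms of the Monge--Amp\`ere measure.

The passage from Jacobi forms to a vector bundle on the base is classical \cite{EZ,Tai}. Exact dimension formulas are due to Eichler and Zagier \cite{EZ} and Kramer \cite{Kr} in degree one, and Tsushima \cite{Tsu} applied the Riemann--Roch method in degree two. What we add is control of all the boundary terms as the index grows, in every degree.

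\section{Jacobi forms on abelian schemes}\label{sec:jacobi}

In this section we fix the setting and recall the theta decomposition. All varieties are complex and connected. General references are \cite{FC,BBHJ2}.

\nnpar{Notations.}
We write $e(t)=\exp(2\pi it)$ and $Q[x]=x^tQx$. For $t\in\RR$, let $\langle t\rangle$ be the representative of $t$ modulo $\ZZ$ in $(0,1]$. We put $b_a(t)=B_a(\langle t\rangle)$, where $B_a$ is the Bernoulli polynomial. Thus $b_1(0)=1/2$. An estimate with $\eps$ in an exponent holds for every $\eps>0$, with a constant depending on $\eps$.

A \emph{good pair} is a smooth projective variety together with a simple normal crossing divisor $D=\sum_{j\in I}D_j$, such that every nonempty intersection $D_J=\bigcap_{j\in J}D_j$ is connected. The last condition can always be achieved by blowing up strata.

\nnpar{Degenerating abelian schemes.}
Let $(\oS,D)$ be a good pair of dimension $d$ and $S=\oS\setminus D$. Let $\pi\colon A\to S$ be a principally polarized abelian scheme of relative dimension $g\ge1$, and put $n=d+g$. We assume that the local monodromies along $D$ are unipotent, as happens when there is a level $N\ge 3$ structure.

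Near a point that lies exactly on the components $D_j=\{q_j=0\}$, $j\in J$, the fibers of $\pi$ can be written as $\CC^g/(\ZZ^g+Z\ZZ^g)$, with
\begin{equation}\label{eq:period}
Z=Z_0(q)+\sum_{j\in J}\frac{\log q_j}{2\pi i}\,Q_j .
\end{equation}
Here $Z_0$ is holomorphic across $D$. The $Q_j$ are integral, symmetric and positive semidefinite, and represent the logarithms of the local monodromies.

Let $\Lie$ be the Lie algebra bundle of the semi-abelian extension of $A$ to $\oS$, let $\omega=\det\Lie^\vee$, and let $\lambda=c_1(\omega)$. The form $dz_1\wedge\dots\wedge dz_g$ generates $\omega$ locally. Its squared Hodge norm is a constant times $\det Y$, where $Y=\mathrm{Im}\,Z$.

\nnpar{Theta functions and Jacobi forms.}
Let $M$ be the pull-back to $A$ of the Poincar\'e bundle along the graph of the polarization. Local sections of $M^m$ are functions $f(q,z)$ that are $\ZZ^g$-periodic in $z$ and satisfy
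\[
f(q,z+Zy)=e(-mZ[y]-2my^tz)f(q,z),\qquad y\in\ZZ^g .
\]
The invariant metric is $\|f\|^2=|f|^2\exp(-4\pi mY^{-1}[\mathrm{Im}\,z])$. For $m\ge 1$ there is a unique decomposition
\[
f=\sum_{x\in(\ZZ/2m)^g}f_x(q)\,\theta_x,\qquad
\theta_x=\sum_{y\equiv x\bmod 2m}e\Big(\frac{Z[y]}{4m}+y^tz\Big).
\]
For the Haar probability measure on a fiber, the $\theta_x$ are orthogonal, of squared norm $\det(4mY)^{-1/2}$. Hence, for a local square root of $\omega$, the hermitian bundle $\pi_*M^m\otimes\omega^{1/2}$ is flat. The function $u_f=\sum_x|f_x|^2$ transforms like the squared modulus of a section of $\omega^{-1/2}$.

Let $\cF_m$ be the sheaf on $\oS$ of sections $f$ of $\pi_*M^m$ such that $u_f$ is locally bounded. Let $\cF_m^{\cusp}$ be the subsheaf on which $u_f$ tends to zero at $D$. A loop around $D_j$ multiplies $\theta_x$ by $e(Q_j[x]/4m)$. Therefore $\cF_m^{\cusp}$ is locally free, with basis
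\begin{equation}\label{eq:basis}
\theta_x\prod_{j\in J}q_j^{\alpha_j(x)},\qquad \alpha_j(x)=\big\langle -Q_j[x]/4m\big\rangle .
\end{equation}
A basis of $\cF_m$ is obtained by taking the exponents in $[0,1)$ instead.

\begin{definition}
Fix a line bundle $H$ on $\oS$, and put $L_{k,m}=\pi^*H^k\otimes M^m$. The spaces of \emph{Jacobi forms} and of \emph{Jacobi cusp forms} are
\[
J_{k,m}=H^0(\oS,\cF_m\otimes H^k),\qquad J^{\cusp}_{k,m}=H^0(\oS,\cF_m^{\cusp}\otimes H^k).
\]
\end{definition}

\begin{remark}
The functions $(\det Y)^{\pm1}$ and $\|\theta_x\|$ have logarithmic growth. Thus $J_{k,m}$ is the space of sections of $L_{k,m}$ whose norm has at most logarithmic growth, which is the growth condition behind the Mumford--Lear extensions of \cite{BKK}. For the universal abelian variety and $H=\omega$, the conditions on $u_f$ say that the Fourier exponents of the $f_x$ are positive semidefinite, respectively definite. So we recover the classical spaces.
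\end{remark}

\nnpar{Kuga varieties.}
We call $A$ a \emph{Kuga variety} if $S$ is the quotient of a hermitian symmetric domain by a neat arithmetic group, and the period map is induced by a rational symplectic representation that embeds the domain in the Siegel space. In this case we always take $H=\omega$, and we take for $\oS$ a smooth toroidal compactification, subdivided so as to give a good pair. We write $\phi\colon\oS\to S^*$ for the map to the Baily--Borel compactification. We will use two facts.
\begin{enumerate}[(K1)]
\item The matrices $Q_j$ in \eqref{eq:period} are linearly independent. Indeed, they are the images of the generators of a smooth cone under an injective linear map.
\item Both $\omega$ and $K_{\oS}+D$ are pull-backs of ample $\QQ$-line bundles on $S^*$. For the second, see \cite[Proposition 3.4]{Mum}. So $(k-\frac12)\omega-K_{\oS}-D$ is nef and big for large $k$.
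\end{enumerate}
For the universal abelian variety of level $N\ge3$ we have $K_{\oS}+D=(g+1)\omega$, so $k\ge g+2$ is large enough.

\section{Riemann--Roch for toroidal b-divisors}\label{sec:toroidal}

In this section we study the Hilbert function of a general toroidal b-divisor. Here $(X,D)$ is any good pair of dimension $n\ge2$, and $H$ is an ample divisor on $X$.

\nnpar{Toroidal b-divisors.}
Let $\Sigma\subset\RR^I$ be the union of the cones $\RR_{\ge0}^J$ with $D_J\ne\emptyset$, and write $|v|=\sum v_j$. Each $v\in\Sigma$ defines a monomial valuation, also denoted by $v$. If $v$ is integral and primitive, it is the valuation of a prime divisor $E_v$ on a toroidal modification of $X$.

A continuous function $\psi$ on $\Sigma$, homogeneous of degree one, defines a toroidal b-divisor $[\psi]$ with multiplicity $\psi(v)$ along $E_v$ (see \cite{BB}). We consider $\LL=L-[\psi]$, where $L$ is a divisor on $X$. After adding a multiple of $D$ to both terms we may assume that $\psi\ge0$. For a divisor $F$ on $X$ we put
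\[
\cO_X(\ell\LL+F)=\mathfrak a_\ell\otimes\cO_X(\ell L+F),\qquad
\mathfrak a_\ell=\{f\mid v(f)\ge\ell\psi(v)\text{ for all }v\}.
\]
The ideal $\mathfrak a_\ell$ is locally generated by monomials in the equations of the $D_j$.

\begin{definition}\label{def:nef}
The b-divisor $\LL$ is \emph{nef} if, for every rational $\eps>0$, there is a rational piecewise linear function $\psi'$ with $\psi\le\psi'\le\psi+\eps|v|$, such that $L+\eps H-[\psi']$ is a nef divisor on a smooth projective toroidal modification $X'$ of $X$.
\end{definition}

From now on $\LL$ is nef. By adding a small strictly concave function to $\psi'$ and doubling $\eps$, we may take $L+\eps H-[\psi']$ to be ample.

Intersection numbers with $\LL$ are defined as limits of those with $L-[\psi']$. The Monge--Amp\`ere measure $\mu$ on $\{v\in\Sigma\mid |v|=1\}$ is defined by $\int h\,d\mu=\LL^{n-1}\cdot[h]$ for rational piecewise linear $h$. The existence of the limits and of $\mu$ (cf.\ \cite{BB}) will also come out of the proof of Theorem \ref{thm:toroidal}. We put
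\[
\LL^{n-1}\cdot E_v=\mu(\{v/|v|\})/|v| .
\]
If $\psi$ is piecewise linear, this is the usual intersection number.

The next lemma is an estimate of the kind proved in \cite{BFJ}.

\begin{lemma}\label{lem:slopes}
The function $\psi$, and the functions $\psi'$ with $\eps\le1$, are concave on each cone. There is an integer $C$ such that all their partial derivatives lie in $[0,C-1]$.
\end{lemma}
\begin{proof}
It is enough to treat $\psi'$. For $p$ large and divisible, a general section of $p(L+\eps H-[\psi'])$ is a section $s$ of $p(L+\eps H)$ with $v(s)=p\psi'(v)$. On $\RR^J_{\ge 0}$, the value $v(s)$ is the minimum of $a\cdot v$ over the vertices $a$ of the Newton polyhedron of $s$ along $D_J$. So it suffices to show that these vertices are $O(p)$, with a constant that does not depend on $s$.

We use induction on $|J|$. Let $i\in J$ and $J'=J\setminus\{i\}$. For general $v\in\RR^{J'}_{>0}$, the initial term of $s$ is a nonzero section of $p(L+\eps H)-\sum_{j\in J'}a_jD_j$ on $D_{J'}$, where $a=O(p)$ by induction. Its divisor has degree $O(p)$, so its order along $D_J$ is $O(p)$. This order is the $i$-th partial derivative of $v(s)$ at $v$. By concavity, the same bound holds for the $i$-th partial derivative on the whole cone.
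\end{proof}

\begin{lemma}\label{lem:KV}
If $F-K_X-D$ is ample, then $\cO_X(\ell\LL+F)$ has no higher cohomology for any $\ell\ge1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:slopes}, only exponents in $[0,\ell C]$ matter in the definition of $\mathfrak a_\ell$, and there are finitely many of them. Hence, for small rational $\delta>0$, the ideal $\mathfrak a_\ell$ does not change if we replace $\ell\psi$ by $\ell\psi-2\delta|v|$.

Take $\eps<\delta/\ell$ and put $\psi''=\ell\psi'-2\delta|v|$. Then $\mathfrak a_\ell$ is defined by the strict inequalities $v(f)>\psi''(v)$, $v\ne0$. Since $X'\to X$ is log crepant, $\cO_X(\ell\LL+F)$ is the direct image of $\cO_{X'}(K_{X'}+\lceil P\rceil)$, where
\[
P=\ell(L+\eps H-[\psi'])+(F-K_X-D+2\delta D-\ell\eps H).
\]
For small $\delta$ this divisor is nef and big. The absolute and relative Kawamata--Viehweg theorems \cite[\S 9.1]{Laz} give the result.
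\end{proof}

\nnpar{Convex bodies.}
For $J$ with $D_J\ne\emptyset$, including $J=\emptyset$, put
\[
\Delta_J=\{a\in[0,C]^J\mid a\cdot v\ge\psi(v)\text{ for all }v\in\RR^J_{\ge0}\}.
\]
We view $\Delta_J$ inside $\RR^I$ by setting $a_i=C$ for $i\notin J$, and we write $aD=\sum_{i\in I}a_iD_i$. By Lemma \ref{lem:slopes}, $\Delta_J$ is a convex body of dimension $|J|$, its face $a_i=C$ is $\Delta_{J\setminus\{i\}}$, and the minimum of $a\cdot v$ on it is $\psi(v)$ for $v\in\RR^J_{\ge0}$.

\begin{proposition}\label{prop:filtration}
For every $\ell\ge 1$ we have
\[
\chi(\cO_X(\ell\LL+F))=\sum_J\sum_a\chi(D_J,\ell L+F-aD),
\]
where $a$ runs over the lattice points of $\ell\Delta_J$ with $a_j<\ell C$ for all $j\in J$.
\end{proposition}
\begin{proof}
The ideal $\mathfrak a_\ell$ is the sum of the ideals $\cO_X(-aD)$, over those $a\in\{0,\dots,\ell C\}^I$ with $a\cdot v\ge\ell\psi(v)$ on $\Sigma$. We add these ideals one at a time, in order of decreasing $|a|$. Let $\mathfrak b$ be the sum obtained just before $a$, and let $J=\{j\mid a_j<\ell C\}$.

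The locally monomial ideal $(\mathfrak b:\cO_X(-aD))$ contains the equation of $D_j$ for each $j\in J$. It contains no monomial in the other equations, because this would require an earlier exponent $a'\le a$. So the quotient at this step is $\cO_{D_J}(-aD)$. Finally, if $D_J\neq\emptyset$, Lemma \ref{lem:slopes} shows that the condition on $a$ is equivalent to $a\in\ell\Delta_J$.
\end{proof}

\nnpar{Lattice points.}
The following count is of a classical kind; for triangles see \cite{HL}. We include a proof because we need arbitrary convex bodies.

\begin{lemma}\label{lem:lattice}
Let $\Delta\subset\RR^r$ be a convex body and $w$ a smooth function. For primitive $v\in\ZZ^r$, let $\psi(v)$ be the minimum of $a\cdot v$ on $\Delta$, and let $\Delta^v$ be the face where it is attained. Then
\begin{multline*}
\sum_{a\in\ell\Delta\cap\ZZ^r}w(a/\ell)=\ell^r\int_\Delta w\\
+\ell^{r-1}\sum_v b_1(\ell\psi(v))\int_{\Delta^v}w\,\frac{d\sigma}{\|v\|}+o(\ell^{r-1}),
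\end{multline*}
where $d\sigma$ is the euclidean measure of dimension $r-1$.
\end{lemma}
\begin{proof}
The statement is invariant under $\mathrm{GL}_r(\ZZ)$. If $w$ is supported in the interior of $\Delta$, it follows from Poisson summation. At each boundary point, some primitive vector points into the interior. So, by a partition of unity and a change of basis, we may assume that $w$ has compact support, and that near this support $\Delta$ is given by $x_r\ge f(x')$, with $f$ convex and Lipschitz.

Put $W(x')=\int_{f(x')}^\infty w\,dx_r$ and $w_0(x')=w(x',f(x'))$. By the Euler--Maclaurin formula in the last variable, the sum equals
\[
\ell\sum_{a'}W(a'/\ell)+\sum_{a'}w_0(a'/\ell)\,b_1(\ell f(a'/\ell))+O(\ell^{r-2}).
\]
The function $f$ is differentiable at almost every $x'$. At such a point, convexity gives
\begin{equation}\label{eq:strict}
\ell f((a'+c)/\ell)=\ell f(a'/\ell)+\nabla f(x')\cdot c+o(1)
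\end{equation}
as $\ell\to\infty$ and $a'/\ell\to x'$, uniformly for bounded $c$. The same then holds for $W$. By the midpoint rule and dominated convergence, the first sum contributes $\ell^r\int_\Delta w+o(\ell^{r-1})$.

In the second sum, we replace the factor $b_1$ by its mean over the lattice points of $a'+[0,R)^{r-1}$. This costs $O(R\ell^{r-2})$. We let first $\ell$ and then $R$ tend to infinity. If $\nabla f(x')$ is not rational, the mean tends to zero, by \eqref{eq:strict} and Weyl's equidistribution theorem.

Otherwise $(-\nabla f(x'),1)=v/v_r$ for a primitive $v$. Almost every such $x'$ is interior to the projection of $\Delta^v$, and near it $f$ is affine. As $\sum_{j\bmod v_r}b_1((t+j)/v_r)=b_1(t)$, the mean differs from $b_1(\ell\psi(v))/v_r$ by a quantity that tends to zero. On $\Delta^v$ we have $dx'/v_r=d\sigma/\|v\|$. Dominated convergence finishes the proof.
\end{proof}

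\nnpar{The two-term formula.}

\begin{theorem}\label{thm:toroidal}
Let $\LL=L-[\psi]$ be a nef toroidal b-divisor and $F$ a divisor on $X$. Then
\begin{multline*}
\chi(\cO_X(\ell\LL+F))=\frac{\LL^n}{n!}\,\ell^n\\
+\frac{\ell^{n-1}}{(n-1)!}\,\LL^{n-1}\cdot\Big(F-\frac{K_X+D}2+\sum_v b_1(\ell\psi(v))E_v\Big)+o(\ell^{n-1}).
\end{multline*}
The same formula holds for $h^0$ if $F-K_X-D$ is ample, and also if $F=0$ and $\LL^n>0$.
\end{theorem}
\begin{proof}
For $|J|=r$, put $w_J(a)=D_J\cdot(L-aD)^{n-r}/(n-r)!$ and
\[
V(L,\psi)=\sum_J\int_{\Delta_J}w_J .
\]
Write $\partial_G$ for the derivative with respect to $L$ in the direction of a divisor $G$. By Riemann--Roch and adjunction on $D_J$,
\[
\chi(D_J,\ell L+F-aD)=\ell^{n-r}w_J(a/\ell)+\ell^{n-r-1}\partial_{G_J}w_J(a/\ell)+O(\ell^{n-r-2}),
\]
where $G_J=F-\frac12(K_X+\sum_{j\in J}D_j)$.

We insert this in Proposition \ref{prop:filtration} and apply Lemma \ref{lem:lattice}. The lattice points with $a_i=\ell C$ are omitted, so the face $\Delta_J$ of $\Delta_{J\cup\{i\}}$ enters with coefficient $-\frac12$. On this face $w_{J\cup\{i\}}=\partial_{D_i}w_J$. These faces therefore change $G_J$ into $G=F-\frac12(K_X+D)$. Up to $o(\ell^{n-1})$, the Euler characteristic equals
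\begin{equation}\label{eq:V}
\ell^nV+\ell^{n-1}\Big(\partial_GV+\sum_{v\in\Sigma} b_1(\ell\psi(v))\sum_{J:\,v\in\RR^J}\int_{\Delta_J^v}w_J\frac{d\sigma}{\|v\|}\Big).
\end{equation}

We now identify the coefficients. Suppose that $\psi$ is concave and rational piecewise linear, and that $L$ is sufficiently ample. Then Lemma \ref{lem:KV} and the usual Hilbert--Samuel formula give $V(L,\psi)=(L-[\psi])^n/n!$. The function $V$ is polynomial in $L$ and continuous in $\psi$. So the limits that define the intersection numbers exist, and this identity holds in general. This identifies $V$ and $\partial_GV$.

Next let $h\ge 0$ be concave and rational piecewise linear. We differentiate $V(L,\psi+th)$ at $t=0^+$. The first variation formula for convex bodies gives
\[
\frac{\LL^{n-1}\cdot[h]}{(n-1)!}=\sum_J\int h(\mathbf n)\,w_J\,d\sigma .
\]
Here $\mathbf n$ is the inner unit normal, and we integrate over $\partial\Delta_J$ without the faces $a_j=C$. Every rational piecewise linear function is a difference of two such $h$, so this formula describes $\mu$. In particular, the inner sum in \eqref{eq:V} is $\LL^{n-1}\cdot E_v/(n-1)!$. This proves the formula for $\chi$. By Lemma \ref{lem:KV}, it holds for $h^0$ when $F-K_X-D$ is ample.

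Finally, assume that $\LL^n>0$. We may take $H$ very ample, with $H-K_X-D$ and $H+D$ ample. Vanishing on a member of $|2H|$ imposes $O(p^{n-1})$ conditions on the sections of $p\LL+H$. So $p\LL-H$ has a nonzero section $s_p$ for all large $p$. Let $T\in|H|$ be very general. Then $h^0(\ell\LL)=h^0(\ell\LL+H)-r_\ell$, where $r_\ell$ is the rank of the restriction to $T$. It remains to show that
\[
(n-1)!\,r_\ell/\ell^{n-1}\longrightarrow\LL^{n-1}\cdot H .
\]

Put $P=L+2\eps H-[\psi']$. The divisor $P+\eps D$ is ample on $X'$ and dominates $\LL$, so the upper limit is at most $(P+\eps D)^{n-1}\cdot H$. For large divisible $q$, the restriction of $H^0(X',qP)$ to the preimage of $T$ is surjective. Fix a large $p$. We multiply these sections by $s_p^{2q\eps}s_{p'}$ and by a general section of $2H$, and obtain sections of $\ell\LL+H$ with $\ell=q(1+2p\eps)+p'$. Every large $\ell$ has this form with $p'$ bounded. So the lower limit is at least $(1+2p\eps)^{1-n}P^{n-1}\cdot H$. We conclude by letting $\eps$ tend to zero.
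\end{proof}

\section{Riemann--Roch for the line bundle of Jacobi forms}\label{sec:RR}

In this section we return to the setting of Section \ref{sec:jacobi}, where theta functions allow us to go much further than the second term.

\nnpar{Chern--Weil theory.}
Let $M_0$ be an extension of $M$ to a projective compactification of $A$ over $\oS$. Put $M_i=4^{-i}[2^i]^*M_0$, on a model on which $[2^i]$ extends to a morphism. The b-divisor class $\LL_{k,m}$ is the limit of $kH+mM_i$ \cite[\S6.1]{YZ}. On the universal abelian variety it is the class defined by the invariant metric \cite[Proposition 9.5]{BBHJ3}. For a cohomology class $\gamma$ on $\oS$ we set
\[
\int\ch(\LL_{k,m})\,\gamma=\lim_{i\to\infty}\int \exp(kH+mM_i)\,\pi^*\gamma .
\]
The \emph{logarithmic Todd class} of $A$ is $\td(A)=\td(\Lie)\td(T_{\oS}(-\log D))$.

We will use the following residue formula \cite[Appendix B]{EV}. If a vector bundle $E$ on $\oS$ has an integrable logarithmic connection with residues $\Gamma_j$, then, in multi-index notation,
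\begin{equation}\label{eq:EV}
\ch(E)=\sum_{a\in\ZZ_{\ge0}^I}\frac{(-1)^{|a|}}{a!}\tr(\Gamma^a)\,D^a .
\end{equation}

\begin{proposition}\label{prop:CW}
For every $\gamma$ we have
\[
\int\ch(\LL_{k,m})\td(A)\,\gamma=(2m)^g\int_{\oS}e^{kH-\lambda/2}\td(T_{\oS}(-\log D))\,\gamma .
\]
If $A$ is a Kuga variety, then
\[
\int\ch(\LL_{k,m})\td(A)=\int_A\ch(L_{k,m},\|\cdot\|)\wedge\td(A),
\]
where on the right $\td(A)$ is the pull-back of the Todd form of $\Lie\oplus T_S$ for the invariant metrics.
\end{proposition}
\begin{proof}
The map $[2^i]$ has degree $4^{ig}$. So $M_i^j\cdot\pi^*\gamma'=4^{i(g-j)}M_0^j\cdot\pi^*\gamma'$ for any class $\gamma'$ of codimension $n-j$. This is zero if $j<g$, tends to zero if $j>g$, and equals $2^gg!\deg\gamma'$ if $j=g$.

The canonical extension of the first homology is an extension of $\Lie$ by $\Lie^\vee$, and has nilpotent residues. By \eqref{eq:EV}, $\ch_{2i}(\Lie)=0$ for $i>0$. Hence $\td(\Lie)=e^{-\lambda/2}$, and the first formula follows.

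The form $c_1(M,\|\cdot\|)$ has constant coefficients in the $2g$ real coordinates on the fibers given by the period lattice. So its $(g+1)$-st power vanishes, and the fiber integral of $\ch(M^m,\|\cdot\|)$ is $(2m)^g$. The remaining integral over $S$ is a Chern number on $\oS$, by \cite[Theorems 1.4 and 3.1, Proposition 3.4]{Mum}. This gives the second formula.
\end{proof}

\nnpar{An exact formula.}
Let $a\in\ZZ^I_{\ge0}$ have support $J$, with $D_J\ne\emptyset$. Using a chart \eqref{eq:period} at a point of $D_J$, we define
\[
s_a(m)=\frac1{(2m)^g}\sum_{x\in(\ZZ/2m)^g}\ \prod_{j\in J}b_{a_j}\Big(-\frac{Q_j[x]}{4m}\Big).
\]
In particular $s_0(m)=1$.

\begin{proposition}\label{prop:exact}
If $P=kH-\frac12\omega-K_{\oS}-D$ is nef and big, then for every $m\ge 1$
\[
\dim J^{\cusp}_{k,m}=\sum_a\frac{(-1)^{|a|}}{a!}\,s_a(m)\int\ch(\LL_{k,m})\td(A)\,D^a .
\]
\end{proposition}
\begin{proof}
We first compute the Euler characteristic. Identities in rational cohomology can be checked on a Bloch--Gieseker covering on which $\omega$ has a square root and $D$ keeps simple normal crossings \cite[Theorem 4.1.10]{Laz}. By \eqref{eq:basis}, the flat connection on $\cF_m^{\cusp}\otimes\omega^{1/2}$ is then logarithmic. Its residues are diagonal, with entries $\alpha_j(x)$. We combine \eqref{eq:EV} with the identities
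\begin{gather*}
\td(T_{\oS})=\td(T_{\oS}(-\log D))\prod_j\frac{D_j}{1-e^{-D_j}},\\
\frac{te^{-\alpha t}}{1-e^{-t}}=\sum_{a\ge0}B_a(\alpha)\frac{(-t)^a}{a!}.
\end{gather*}
By Hirzebruch--Riemann--Roch and Proposition \ref{prop:CW}, $\chi(\cF_m^{\cusp}\otimes H^k)$ is the sum in the statement.

The vanishing of the higher cohomology is proved in the same way as Nadel's theorem. As $P$ is nef and big, it has a singular metric whose curvature dominates a K\"ahler form, with local weights $\delta\log|t|^2$ plus a smooth function. Here $t$ is the equation of a fixed divisor, and $\delta>0$ is as small as we like.

On $S$, we view sections of $\pi_*L_{k,m}$ as $d$-forms with values in the bundle $(\pi_*M^m\otimes\omega^{1/2})\otimes P$. This bundle is Nakano positive, because the first factor is flat. A holomorphic section $f$ is locally square integrable on $\oS$ if and only if
\[
u_f\,|t|^{-2\delta}\prod_{j\in J}|q_j|^{-2}
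\]
is locally integrable. For small $\delta$, this means that $f$ belongs to $\cF_m^{\cusp}\otimes H^k$.

The $L^2$ existence theorem \cite[Theorem VIII.6.1]{Dem} applies to the complement of $D\cup\{t=0\}$, both in $\oS$ and in coordinate polydiscs, since these complements carry complete K\"ahler metrics. So the $L^2$ Dolbeault complex is a fine resolution of $\cF_m^{\cusp}\otimes H^k$, and its complex of global sections is exact in positive degrees.
\end{proof}

\nnpar{The sums $s_a(m)$.}
For $h\in\ZZ^J$, put $Q_h=\sum h_jQ_j$. Let $\mathbb T_J\subset(\RR/\ZZ)^J$ be the subtorus annihilated by all $h$ with $Q_h=0$. We define
\[
s_a=\int_{\mathbb T_J}\prod_{j\in J}b_{a_j}(t_j)\,dt,\qquad
\tau=\sum_a\frac{(-1)^{|a|}}{a!}\,s_a\,D^a ,
\]
where $dt$ is the Haar probability measure. The functions $b_a$ with $a\ge1$ have mean zero. Hence $\tau=1$ if the $Q_j$ are linearly independent in every chart. We also write $\nu_j(m)$ for the number of $x\in(\ZZ/2m)^g$ with $4m\mid Q_j[x]$.

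\begin{lemma}\label{lem:gauss}
We have $s_a(m)=s_a+O(m^{-1/2+\eps})$. If $Q_j\ne0$, then $\nu_j(m)=O(m^{g-1/2+\eps})$.
\end{lemma}
\begin{proof}
An index $j$ with $Q_j=0$ contributes the same constant factor to $s_a(m)$ and to $s_a$. So we may assume that there is none.

Let $\mu_m$ be the distribution of the point $(-Q_j[x]/4m)_j\in\mathbb T_J$ for uniformly distributed $x$, and let $\widehat\mu_m(h)=\int e(h\cdot t)\,d\mu_m$. If $Q_h=0$, this coefficient is $1$, as it is for $dt$. If $Q_h\ne0$, the coefficient of $dt$ vanishes, and expanding the square gives
\begin{equation}\label{eq:gauss}
|\widehat\mu_m(h)|^2\le\frac{\#\{y\in(\ZZ/2m)^g\mid Q_hy=0\}}{(2m)^g}\le\frac{\gcd(Q_h,2m)}{2m}.
\end{equation}
The second inequality follows from the Smith normal form.

Consider the bounded function
\[
\kappa_m(t)=\frac1m\Big(1+\sum_{|h|\le m}\Big(1-\frac{|h|}{m+1}\Big)e(ht)\Big).
\]
It is positive, and $\kappa_m(0)\ge1$. By \eqref{eq:gauss}, the integral of $\kappa_m(t_j)$ is $O(m^{-1/2+\eps})$ for both measures. This proves the bound for $\nu_j(m)$.

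Each $b_{a_j}$ differs by $O(\kappa_m)$, everywhere, from a polynomial $\sum_{0<|h|\le m}c_he(ht)$ with $c_h=O(1/|h|)$. For $a_j\ge2$ we truncate the Fourier series, and for $a_j=1$ this is Vaaler's approximation \cite{Vaa}. Therefore
\[
|s_a(m)-s_a|\ll m^{-1/2+\eps}+m^{-1/2}\sum_{c\mid 2m}c^{1/2}\sum_h\prod_{j\in J}\frac1{|h_j|},
\]
where $h$ satisfies $0<|h_j|\le m$, $Q_h\neq0$ and $c\mid Q_h$. For such $h$, the largest $|h_j|$ is $\gg c$. Once the other coordinates are fixed, this one is determined modulo $c/\gcd(Q_j,c)\gg c$. So the inner sum is $O(c^{-1}\log^{|J|}(2m))$, and the lemma follows.
\end{proof}

\nnpar{Forms that are not cusp forms.}
From now on we fix a morphism $\phi\colon\oS\to S^*$ to a projective variety, such that $H$ and $\omega$ are pull-backs of $\QQ$-line bundles on $S^*$. The identity is always allowed. For Kuga varieties we take the map to the Baily--Borel compactification. Put $d_j=\dim\phi(D_j)$ and $d'=\max_j d_j$.

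\begin{lemma}\label{lem:noncusp}
For $k,m\ge1$ we have
\[
\dim J_{k,m}-\dim J_{k,m}^{\cusp}\ll\sum_j k^{d_j}\nu_j(m).
\]
\end{lemma}
\begin{proof}
Choose a general point $p_j\in D_j$. Choose also a germ $T_j\subset D_j$ at $p_j$, of dimension $d_j$ and transversal to the fibers of $\phi$.

Let $f\in J_{k,m}$. The local functions $u_f$ are continuous across $D$. If they do not vanish identically on $D_j$, their logarithms define a plurisubharmonic metric on $(kH-\frac12\omega)|_{D_j}$. Its Lelong number at $p_j$ is at most $Ck$, with $C$ independent of $f$, $k$ and $m$. In frames that come from $S^*$, the function $u_f$ is constant on the connected components of the fibers of $\phi|_{D_j}$, by the maximum principle. Hence the restriction of $\log u_f$ to $T_j$ has the same Lelong number.

All but $\nu_j(m)$ of the functions $f_x$ vanish on $D_j$ for every $f$. Requiring the others to vanish on $T_j$ to order greater than $Ck$ at $p_j$ imposes $O(k^{d_j}\nu_j(m))$ linear conditions. These conditions force $u_f|_{D_j}=0$. If they hold for all $j$, then $f$ is a cusp form.
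\end{proof}

\nnpar{The Riemann--Roch theorem.}

\begin{theorem}\label{thm:main}
Uniformly for all $m\ge1$ and all $k\ge1$ such that $kH-\frac12\omega-K_{\oS}-D$ is nef and big, we have
\[
\dim J^{\cusp}_{k,m}=\int\ch(\LL_{k,m})\td(A)\,\tau+O(k^{d'}m^{g-1/2+\eps}).
\]
If no $Q_j$ vanishes, the same formula holds for $\dim J_{k,m}$. In particular, on a Kuga variety both dimensions are equal to
\[
\int_A\ch(L_{k,m},\|\cdot\|)\wedge\td(A)+O(k^{d'}m^{g-1/2+\eps}),
\]
where $d'$ is the dimension of the Baily--Borel boundary.
\end{theorem}
\begin{proof}
Let $a_j\geq 1$. By Proposition \ref{prop:CW} and the projection formula, $\int\ch(\LL_{k,m})\td(A)D^a$ is $(2m)^g$ times a fixed polynomial in $k$ of degree at most $d_j$. So the first statement follows from Proposition \ref{prop:exact} and Lemma \ref{lem:gauss}. The second follows from Lemmas \ref{lem:gauss} and \ref{lem:noncusp}. On a Kuga variety, (K1) shows that $\tau=1$ and that no $Q_j$ vanishes, and we apply Proposition \ref{prop:CW} again.
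\end{proof}

\nnpar{The universal abelian variety.}
Let now $A$ be the universal abelian variety of relative dimension $g\ge2$ and level $N\ge3$. Then $d=g(g+1)/2$ and $d'=d-g$. Put
\begin{align*}
R(k,m)&=\int_A\ch(L_{k,m},\|\cdot\|)\wedge\td(A),\\
\beta(m)&=\sum_{x\bmod 2m}b_g\Big(-\frac{Nx^2}{4m}\Big).
\end{align*}

\begin{lemma}\label{lem:beta}
We have $\beta(m)=O(m^{1/2})$. If $N\mid m$, then $|\beta(m)|\gg m^{1/2}$.
\end{lemma}
\begin{proof}
We use the expansion $b_g(t)=-g!\sum_{h\ne0}(2\pi ih)^{-g}e(ht)$. By \eqref{eq:gauss} in one variable, the sum of $e(-hNx^2/4m)$ over $x$ is $O(|hm|^{1/2})$. As $g\ge2$, this gives the upper bound.

Let $N\mid m$, so that $c=4m/N$ is divisible by $4$. Let $\gamma(h,c)$ be the real part of $\sum_{x\bmod c}e(hx^2/c)$ if $g$ is even, and its imaginary part if $g$ is odd. Then
\[
|\beta(m)|=\frac{N\,g!}{(2\pi)^g}\Big|\sum_{h\ge1}\frac{\gamma(h,c)}{h^g}\Big| .
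\]
For coprime positive integers $h'$ and $c'$, Gauss's evaluation reads
\[
\frac1{\sqrt{c'}}\sum_{x\bmod c'}e\Big(\frac{h'x^2}{c'}\Big)=
\begin{cases}
\big(\frac{c'}{h'}\big)+i\big(\frac{-c'}{h'}\big),&c'\equiv0\bmod 4,\\
\big(\frac{h'}{c'}\big),&c'\equiv1\bmod 4,\\
0,&c'\equiv2\bmod 4,\\
i\big(\frac{h'}{c'}\big),&c'\equiv3\bmod 4.
\end{cases}
\]
Thus $\gamma(h',c')=\sqrt{c'}\chi_{c'}(h')$, where $\chi_{c'}$ is either zero or a real Dirichlet character modulo $c'$. It is not zero when $4\mid c'$. Grouping the $h$ according to $u=\gcd(h,c)$, we obtain
\[
\sum_{h\ge1}\frac{\gamma(h,c)}{h^g}=\sqrt c\,\sum_{u\mid c}u^{1/2-g}L(g,\chi_{c/u}).
\]
By the Euler product, every term is nonnegative, and the term $u=1$ is at least $\zeta(2g)/\zeta(g)$.
\end{proof}

\begin{theorem}\label{thm:siegel}
There is a constant $c_{g,N}>0$ such that, for $k\ge g+2$ and $m\ge1$,
\[
\dim J_{k,m}^{\cusp}=R(k,m)-c_{g,N}\,k^{d'}m^{g-1}\beta(m)+O(k^{d'-1}m^{g-1/2+\eps}).
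\]
For any fixed $k,m\ge1$ we have
\[
\dim J_{\ell k,\ell m}=R(\ell k,\ell m)+O(\ell^{\,n-g-1/2}).
\]
When $\ell/N$ is a large prime, the error has absolute value $\gg\ell^{\,n-g-1/2}$. The last two statements also hold for cusp forms.
\end{theorem}
\begin{proof}
Let $r$ be the rank of $\sum_{j\in J}Q_j$. Then $\phi(D_J)$ has dimension at most $(g-r)(g-r+1)/2$. If $r\ge2$, this is at most $d'-1$. By Lemma \ref{lem:gauss}, the corresponding terms of Proposition \ref{prop:exact} are absorbed by the error term.

If $r=1$, then $J=\{j\}$ by (K1). In suitable coordinates $Z=\big(\begin{smallmatrix}z_0&w^t\\ w&Z'\end{smallmatrix}\big)$, the divisor $D_j$ has equation $e(z_0/N)=0$, and $Q_j[x]=Nx_1^2$. The general fiber of $\phi|_{D_j}$ is the abelian variety
\[
T=\CC^{g-1}/N(\ZZ^{g-1}+Z'\ZZ^{g-1}).
\]
The translation of $w$ by $NZ'y$ adds $N(Z'[y]+2y^tw/N)$ to $z_0/N$. So $-D_j|_T$ is $2N$ times a principal polarization, and has degree $(g-1)!\,(2N)^{g-1}$. The forms $dZ'$, $dw$, $dz_0$ define a filtration of $\Omega^1_{\oS}(\log D)|_T$ with trivial quotients, so the logarithmic Todd class restricts to $1$ on $T$.

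It follows that, among the terms $D_j^a$ of Proposition \ref{prop:exact}, only $a=g$ contributes to the coefficient of $k^{d'}$. Its contribution is
\[
-\frac{(2N)^{g-1}}{g}\cdot\frac{\deg_\omega\phi(D_j)}{d'!}\cdot(2m)^{g-1}\beta(m).
\]
The lower powers of $k$ are absorbed by the error term, again by Lemma \ref{lem:gauss}. Summing over $j$ gives the first formula. Since $d'+g=n-g$, the remaining statements for cusp forms follow from Lemma \ref{lem:beta}.

To pass to all Jacobi forms we use Lemma \ref{lem:noncusp}. The components with $Q_j$ of rank at least two contribute $O(\ell^{\,n-g-1})$. For those of rank one, $\nu_j(\ell m)\ll\ell^{g-1}\rho$, where $\rho^2$ is the largest square dividing $\ell m$. So they contribute $O(\ell^{\,n-g-1}\rho)$. We always have $\rho\ll\ell^{1/2}$, and $\rho$ is bounded when $\ell/N$ is prime.
\end{proof}

\begin{remark}
By Proposition \ref{prop:CW} and the proportionality theorem of \cite{Mum}, $R(k,m)/m^g$ is a constant times the Hilbert polynomial of the Lagrangian Grassmannian, evaluated at $\frac12-k$. The constant is determined by the leading coefficient computed in \cite{BBHJ2}. With $B_{2j}$ the Bernoulli numbers, this gives
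\[
R(k,m)=|\mathrm{Sp}_{2g}(\ZZ/N)|\Big(\frac m2\Big)^g\prod_{j=1}^g\frac{(j-1)!\,|B_{2j}|}{(2j)!}\prod_{1\le i\le j\le g}(2k-1-i-j).
\]
\end{remark}

\section{Interpretation and open questions}

In this section we compare our results with the elliptic case, draw a consequence for the ring of Jacobi forms, and say what remains open.

\nnpar{The universal elliptic curve.}
Let $g=1$ and let $p_N$ be the number of cusps. Theorem \ref{thm:main} gives
\[
\dim J_{4\ell,4\ell}=\frac{8Np_N}3\ell^2-Np_N\ell+O(\ell^{1/2+\eps}).
\]
This agrees with Kramer's formula \cite{Kr}, whose remaining terms involve Hurwitz class numbers. The first coefficient is half the self-intersection computed in \cite{BKK}. The second is the product of $\LL_{4,4}$ with minus one half of the logarithmic canonical class. The $L$-values in Lemma \ref{lem:beta} take the place of the class numbers in higher degree.

\nnpar{The Hilbert series.}
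A finitely generated graded algebra has a rational Hilbert series. So, for $g\ge 2$ and level $N\ge3$, the next result strengthens the theorem of \cite{BBHJ2} that the ring of Siegel--Jacobi forms is not finitely generated.

\begin{corollary}\label{cor:hilbert}
Let $g\ge2$, $N\ge3$ and $k,m\ge1$. Then the unit circle is the natural boundary of $\sum_{\ell\ge1}\dim J_{\ell k,\ell m}\,t^\ell$.
\end{corollary}
\begin{proof}
The series has integer coefficients and radius of convergence one. By the P\'olya--Carlson theorem \cite{Car}, either the unit circle is its natural boundary, or it has the form $p(t)/(1-t^a)^b$ with $p$ a polynomial. In the second case, $\dim J_{\ell k,\ell m}-R(\ell k,\ell m)$ is a quasi-polynomial for large $\ell$. Being $O(\ell^{\,n-g-1/2})$, it is then $O(\ell^{\,n-g-1})$. This contradicts Theorem \ref{thm:siegel}.
\end{proof}

\nnpar{Open questions.}
\begin{enumerate}
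\item Theorem \ref{thm:siegel} shows that the exponents in Theorem \ref{thm:main} cannot be lowered in general. We have not determined the true order of the error on each individual Kuga variety. It should be smaller when all the nonzero matrices $Q_h$ have rank at least two.
\item Theorem \ref{thm:toroidal} is proved only for toroidal b-divisors. This class contains the b-divisor of Siegel--Jacobi forms \cite{BBHJ2}. We do not know a formula for the second term for an arbitrary nef adelic line bundle in the sense of \cite{YZ}. The Cartier case shows that it would have to involve the log discrepancies of the valuations charged by the Monge--Amp\`ere measure.
\end{enumerate}

\end{document}
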